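# The number of monochromatic solutions to linear–quadratic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Set a diagonal quadratic form in $s$ variables equal to a linear form in $t\ge1$ variables, and suppose that some of the quadratic coefficients sum to zero. For all $r,s,t$ we determine the order of magnitude of the least number of monochromatic solutions in an $r$-colouring of $\{1,\dots,N\}$. It is $N^{s+t-2}$ when $s\ge3$, and $N^t$ times the $r$-fold iterated logarithm of $N$ when $s=2$. Prendiville had obtained the first estimate for $s\ge 3$ and $s+t\ge5$. We also raise the exponent in his linear counting theorem to a value which is optimal for definite forms.

## 1. Introduction

Once an equation is known to be partition regular, one may ask how few monochromatic solutions a colouring of $[N]=\{1,\dots,N\}$ can have. Frankl, Graham and Rödl [FGR] answered this for linear equations. Prendiville [P] did so for many quadratic equations within reach of the circle method. Our main concern is with equations having too few variables for that method. The simplest is $x^2-y^2=z$, whose partition regularity is due to Moreira [M].

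Write $\log_0N=N$ and $\log_{i+1}N=\log\log_iN$.

**Theorem 1.1.** *If $N$ is large in terms of $r$, then every $r$-colouring of $[N]$ has $\gg_r N\log_rN$ monochromatic solutions to $x^2-y^2=z$.*

This is best possible, so each additional colour costs exactly one logarithm. An extremal colouring has the classes
$$
(N/K_{i+1},\,N/K_i]\quad(0\le i<r),\qquad K_0=1,\quad K_i=\log_{r-i}N\quad(1\le i\le r),\tag{1.1}
$$
with $1$ added to the last class.

More generally, fix non-zero integers $a_i,b_l$ and consider
$$
a_1x_1^2+\dots+a_sx_s^2=b_1y_1+\dots+b_ty_t\qquad(s,t\ge1).\tag{1.2}
$$
Let $M_r(N)$ be the least number of monochromatic solutions to (1.2) in an $r$-colouring of $[N]$. A list of coefficients *satisfies Rado's criterion* if some non-empty sublist sums to zero.

**Theorem 1.2 (Quadratic counting theorem).** *Suppose that $a_1,\dots,a_s$ satisfy Rado's criterion. Then for every $r$ and all large $N$,*
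$$
M_r(N)\asymp_r\begin{cases}N^{s+t-2}&\text{if }s\ge3,\\ N^t\log_rN&\text{if }s=2.\end{cases}
$$

For $s\ge3$ and $s+t\ge5$ the lower bound is [P, Theorem 1.7]. We prove it in the remaining cases, namely $s=2$ and $(s,t)=(3,1)$. The latter case lies at the square-root barrier of the circle method. It contains the equations $a(x_1^2-x_2^2)=by^2+cz$, which are conjectured to be partition regular in [P, Conjecture 1.11]. Theorem 1.2 shows that a positive proportion of their solutions are monochromatic.

When the linear form has a zero-sum set of coefficients indexed by $I$, [P, Theorem 1.3] gives $M_r(N)\gg_rN^{(|I|+s+t-2)/2^r}$. We replace $|I|$ by $t$.

**Theorem 1.3 (Linear counting theorem).** *If $b_1,\dots,b_t$ satisfy Rado's criterion, then for large $N$*
$$
M_r(N)\gg_rN^{(s+2t-2)/2^r}.
$$
*If $a_1,\dots,a_s$ fail Rado's criterion, then $M_r(N)\ll_rN^{(s+2t-2)/2^{\lfloor r/r_0\rfloor}}$ for some $r_0$ depending only on the $a_i$. One may take $r_0=1$ when the $a_i$ have the same sign.*

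We do not determine the exponent for indefinite forms failing Rado's criterion, and we do not treat $t=0$. The constants in our lower bounds are not explicit.

### 1.1 Related work

Chapman and Chow [CC] extended Prendiville's count for diagonal quadrics to other polynomials, given enough variables. Counting results for $xy=z$ and $x+y=p(z)$ appear in [ACOS] and [KLP]. Green and Sawhney [GS] and Richter and Tsinas [RT] give quantitative and density versions of Moreira's results on sums and products. A proof of Hindman's sums and products conjecture has been announced [O]. By [P, Theorem 1.13] it implies the partition regularity of $x_1^2-x_2^2=y^2+z$, but that deduction gives no count. We use none of these results.

### 1.2 Organisation of this paper

The ideas are outlined in §2. The case of two squares occupies §§3–5, and the case of three squares occupies §§6–8. These two parts are independent. In §9 we prove Theorem 1.3 and the upper bounds.

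### 1.3 Notation

*Standard conventions.* We write $e(\alpha)=e^{2\pi i\alpha}$, $\hat f(\alpha)=\sum_nf(n)e(\alpha n)$, and $\|\alpha\|$ for the distance to the nearest integer. Averages are denoted by $\mathbb E$. A colouring is a map $c:[N]\to[r]$, and any assertion about $c(n)$ includes the assertion that $n\in[N]$.

*Asymptotic notation.* Our lower bounds are mostly proved by contradiction, starting from a sequence of colourings with $N\to\infty$. Limits and asymptotic notation are taken along a non-principal ultrafilter on this sequence. Objects may vary with $N$ unless they are called *fixed*. A bounded integer may be regarded as fixed. Implied constants may depend on $r$, the coefficients and other fixed parameters. The *density* of $E$ in $[Z]$ is $\lim|E\cap[Z]|/Z$.

*Two standard facts.*

**(F1)** If $k\ge2$ fixed non-zero integers $c_i$ sum to zero, then every subset of $[Z]$ of size at least $\delta Z$ contains $\gg_\delta Z^{k-1}$ solutions to $\sum c_in_i=0$ [FGR].

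**(F2)** Let $\alpha_i,\beta_i\in\mathbb R$ for $i\le k$, and let $Z$ be large in terms of $k$ and $\eta>0$. Then $\gg_{k,\eta}Z$ integers $n\in[Z]$ satisfy $\|\alpha_in^2\|,\|\beta_in\|\le\eta$ for all $i$ [P, Lemma 3.8].

## 2. A sketch of our methods

### 2.1 Two squares

The triple $(m+d,m-d,4md)$ solves $x^2-y^2=z$. Suppose that few such triples are monochromatic. We descend through scales $N$, $N/D_1$, $N/(D_1D_2),\dots$ and force a new colour at each one. After $r$ steps there are none left. The Ramsey step adapts ideas of Moreira [M] and the use of minimal multiplicatively thick sets of colours by Bowen and Sabok [BS].

To carry dense sets from one scale to the next, the $D_i$ with $i\ge2$ must resemble primes. Such numbers are too rare to supply the required count. We therefore prove an amplification lemma: a typical monochromatic triple generates many others when prime factors are moved from $m$ to $d$. This leaves $md$ unchanged, and a form of Poincaré recurrence shows that $m\pm d$ often return to their original colour.

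### 2.2 Three squares

After summing over $x_3$ and $y$, the count takes the form $\sum f(x_1)f'(x_2)H(a_1x_1^2+a_2x_2^2)$ with $H$ bounded. The last factor is invariant under rational rotations, so Cauchy–Schwarz removes it. This is in the spirit of Kátai's criterion [K] and its extension to quadratic rings by Frantzikinakis and Host [FH]. The $U^3$ inverse theorem then shows that only phases $e(\theta x^2)$ on progressions matter. This turns the count into an integral, whose positivity follows from the $W$-trick and a choice of colour in a quadratic Bohr set, much as in [P].

## 3. An amplification lemma

Let $L\to\infty$, and let the integer $v\to\infty$ so slowly that $(2v)^{v^2+1}\le L^{1/4}$. Define a random integer $D=D(L)$ as follows. First choose $R$ uniformly from the numbers
$$
\exp\big((2v)^lL^{1/4}\big)\qquad(1\le l\le v^2).
$$
Then choose $D\in(R^v,R^{2v}]$ with no prime factor at most $R$, with probability proportional to $1/D$. Thus $D\le\exp(L^{1/2})$.

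We use the fundamental lemma of the sieve [IK, Chapter 6] in the following form. Take a product of $O(1)$ intervals, each of length at least $R^{v/4}$. For each $p\le R$ remove a proportion $\omega_p\le\min\{O(1/p),1/2\}$ of the residue classes modulo $p$. Then the proportion of points remaining is $(1+o(1))\prod(1-\omega_p)$. In particular, for each $R$ the weights $1/D$ have sum $\asymp v$.

Our first lemma is a Turán–Kubilius inequality, in the form used in [BR].

**Lemma 3.1.** *If $Z\ge\exp(L/2)$ and $E\subset[Z]$, then*
$$
\mathbb E_D\big|\mathbb E_{m\le Z/D}1_E(Dm)-\mathbb E_{n\le Z}1_E(n)\big|=o(1).
$$

*Proof.* Let $D'$ be an independent copy of $D$. For any signs $\varepsilon_D$, expanding the square gives
$$
\mathbb E_{n\le Z}\big|\mathbb E_D\,\varepsilon_D(D1_{D\mid n}-1)\big|^2\le\mathbb E\big(\gcd(D,D')-1\big)+o(1).
$$
Integers arising from different values of $R$ are coprime. Given $R$, we have $\prod_{R<p\le R^{2v}}(1-1/p)^{-1}\ll v$. Hence $\mathbb P(k\mid D)\ll1/k$, and the conditional mean of the gcd is at most $\sum_kk\,\mathbb P(k\mid D)^2\ll v$. The right-hand side above is therefore $O(v/v^2)+o(1)$. Cauchy–Schwarz completes the proof. ∎

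For the rest of this section put
$$
w=L^{1/5},\qquad W=\prod_{p\le w}p,\qquad U=\exp(L^{1/8}),
$$
so that $U,W\le R$. A *block* is a product of two arithmetic progressions of common difference $W$ and length $\lfloor R^{v/2}\rfloor$. The next lemma is a variant of the generalised von Neumann theorem of [GT2].

**Lemma 3.2 (Removing a sieve).** *Let $\mathcal Q_1,\mathcal Q_2$ be sets of primes in $(w,R]$. Let $\nu(m,d)$ be the indicator that $m$ has no factor in $\mathcal Q_1$ and $d$ has none in $\mathcal Q_2$, divided by $\prod_{i=1,2}\prod_{p\in\mathcal Q_i}(1-1/p)$. Let*
$$
G(m,d)=\prod_{j\le k}f_j(\alpha_jm+\beta_jd),
$$
*where $k$ is fixed, $|f_j|\le1$, and $\alpha_j,\beta_j$ are non-zero integers of size at most $U^2$. Then $\mathbb E_B\,\nu G=\mathbb E_BG+o(1)$ for every block $B$.*

*Proof.* Let $H=\lceil R^{v/4}\rceil$. Translating $(m,d)$ by $W\sum_jh_j(\beta_j,-\alpha_j)$, with $h_j\in[H]$, changes $\mathbb E_B(\nu-1)G$ by $o(1)$, because $\nu\ll\log^2R$. After this translation the factor $f_j$ is independent of $h_j$. Averaging over the $h_j$ and applying Cauchy–Schwarz $k$ times gives
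$$
|\mathbb E_B(\nu-1)G|^{2^k}\le\mathbb E_{B}\,\mathbb E_{h^0,h^1\in[H]^k}\prod_{\omega\in\{0,1\}^k}(\nu-1)\Big(m+W\sum_j\beta_jh_j^{\omega_j},\ d-W\sum_j\alpha_jh_j^{\omega_j}\Big)+o(1).
$$
Expand the product and apply the fundamental lemma to each term.

Modulo a prime $p>w$, each of the $2^{k+1}$ affine forms above is non-constant. Their linear parts are pairwise independent unless $p\mid\prod\alpha_j\beta_j$. The normalised local factor is therefore $1+O(p^{-2})$, except at these primes, where it is $1+O(1/p)$. The exceptional primes have reciprocal sum $O(w^{-1}\log U)=o(1)$. So every product of copies of $\nu$ has mean $1+o(1)$, and the alternating sum is $o(1)$. ∎

**Lemma 3.3 (Amplification).** *Let $Y\ge\exp(L/2)$, $g\in[L]$ and $A\subset\mathbb Z$. Put*
$$
\mathcal A=\{(m,d)\in\mathbb N^2:m+gd,\ m-gd\in A\},\qquad\tau_A(n)=\#\{(m,d)\in\mathcal A:md=n\}.
$$
*Fix $\ell\in\mathbb N$ and set $\kappa=1/(40(\ell+1))$. Choose $D=D(L)$, and then $m\in[Y/D]$ uniformly. Then*
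$$
\mathbb P\big((m,D)\in\mathcal A\text{ and }\tau_A(mD)\le L^\kappa\big)\le1/\ell+o(1).
$$

*Proof.* Condition on $R$. Up to $o(1)$ in total variation, $(m,D)$ is uniform on
$$
\mathcal X=\{(m,d):md\le Y,\ R^v<d\le R^{2v},\ d\text{ has no prime factor}\le R\},
$$
and $|\mathcal X|\asymp vY$. Let $\mathcal P$ be the set of primes in $(w,\exp(L^{1/10})]$. Then
$$
\sum_{p\in\mathcal P}\frac1p\sim\frac{\log L}{10},\qquad\sum_{p\in\mathcal P}\frac{\log p}{p}\ll L^{1/10}.
$$
By the Turán–Kubilius and Markov inequalities, for almost all $(m,d)\in\mathcal X$ the integer $m$ has at least $\frac1{20}\log L$ distinct prime factors in $\mathcal P$, and its $\mathcal P$-part is at most $U$. (The $\mathcal P$-part is the largest divisor composed of primes in $\mathcal P$.)

Take any disjoint sets $\mathcal P_1,\dots,\mathcal P_\ell\subset\mathcal P$. Define commuting maps $T_j(m,d)=(m/u_j,du_j)$, where $u_j$ is the $\mathcal P_j$-part of $m$. For $0\le j<\ell$ let
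$$
\mathcal B_j=\{\xi\in\mathcal A:T_{j+1}\cdots T_k\xi\notin\mathcal A\text{ for all }j<k\le\ell\}.
$$
We claim that, uniformly in the sets $\mathcal P_i$,
$$
\mathbb P_{\xi\in\mathcal X}(T_1\cdots T_j\xi\in\mathcal B_j)=\mathbb P_{\xi\in\mathcal X}(\xi\in\mathcal B_j)+o(1).\tag{3.1}
$$

Write $T=T_1\cdots T_j$, $\mathcal P'=\bigcup_{i\le j}\mathcal P_i$ and $\mathcal P''=\bigcup_{i>j}\mathcal P_i$. Define $\mathcal X'$ in the same way as $\mathcal X$, except that the primes of $\mathcal P'$ are forbidden to divide $m$ instead of $d$. The fundamental lemma gives $|\mathcal X'|\sim|\mathcal X|$. The map $T$ is injective on $\mathcal X$. It sends $(m,d)$ into $\mathcal X'$ unless $d>R^{2v-1}$ or the $\mathcal P$-part of $m$ exceeds $U$. Thus $T\mathcal X$ and $\mathcal X'$ differ in $o(|\mathcal X|)$ elements, and it suffices to compare $|\mathcal X\cap\mathcal B_j|$ with $|\mathcal X'\cap\mathcal B_j|$.

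Write $m=um'$, where $u$ is the $\mathcal P''$-part of $m$. Since $T$ preserves $u$, we may restrict to $u\le U$ in both sets. For each such $u$, tile the region
$$
um'd\le Y,\qquad R^v<d\le R^{2v},\qquad\gcd(d,W)=1
$$
by blocks in the variables $(m',d)$. The total number of points left over is
$$
\ll\sum_{u\le U}R^{v/2+1}\big(Y/(uR^v)+R^{2v}\big)=o(Y).
$$

On a block, $\mathcal X$ is obtained by sifting $m'$ by $\mathcal P''$ and $d$ by all primes in $(w,R]$. To obtain $\mathcal X'$ we transfer $\mathcal P'$ from the second sifting set to the first. This leaves the normalising constant of Lemma 3.2 unchanged.

With $u$ given, $1_{\mathcal B_j}$ is a product of $O(1)$ factors, each a bounded linear combination of products of the functions $1_A\big((u/u')m'\pm gu'd\big)$ with $u'\mid u$. Lemma 3.2 therefore shows that the two counts on a block $B$ differ by $o(|\mathcal X\cap B|)$. Summing proves (3.1).

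The $\ell$ events on the left of (3.1) are disjoint, since each specifies the last time that the sequence $(T_1\cdots T_k\xi)_{0\le k\le\ell}$ visits $\mathcal A$. Hence
$$
\mathbb P_{\xi\in\mathcal X}\Big(\xi\in\bigcap_j\mathcal B_j\Big)\le1/\ell+o(1).\tag{3.2}
$$

Now give the primes of $\mathcal P$ independent uniform labels in $\{0,\dots,\ell\}$, and let $\mathcal P_i$ consist of those labelled $i$. Suppose that $\xi=(m,d)\in\mathcal A$, that $\tau_A(md)\le L^\kappa$, and that $m$ has at least $\frac1{20}\log L$ prime factors in $\mathcal P$. For $j<k$, the pair $T_{j+1}\cdots T_k\xi$ has product $md$, and it takes any given value with probability at most
$$
\big(1-\tfrac1{\ell+1}\big)^{(\log L)/20}\le L^{-2\kappa}.
$$
So $\xi\in\bigcap_j\mathcal B_j$ with probability $1-O(L^{-\kappa})$. Averaging (3.2) over the labels proves the lemma. ∎

## 4. Forcing a new colour

Fix positive integers $a,b$. Let $c$ and $c_0$ be two $r$-colourings of $[N]$, and put $c_j=c$ for $j\ge1$. Given positive integers $D_1,\dots,D_i$ of size $N^{o(1)}$, write
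$$
Y_i=\frac N{D_1\cdots D_i},\qquad\pi_j=D_{j+1}\cdots D_i\quad(0\le j\le i).
$$

**Definition 4.1.** The tuple $(D_1,\dots,D_i)$ is *barren* if, for every fixed $q\in\mathbb N$ and $0\le j<i$, only $o(Y_i)$ integers $m\le Y_i$ satisfy
$$
c(m+bq\pi_j)=c(m-bq\pi_j)=c_j(4aq\pi_jm).\tag{4.1}
$$

Let $S_0,\dots,S_l\subset[r]$, with $l\le i$, and for $\mathbf q\in\mathbb N^{l+1}$ put
$$
E(K,\mathbf q)=\{n:c_j(kq_j\pi_jn)\in S_j\text{ for all }k\in[K],\ 0\le j\le l\}.
$$
We call $(S_0,\dots,S_l)$ *thick* for $(D_1,\dots,D_i)$ if for every fixed $K$ there is a fixed $\delta>0$ with the following property. For every fixed $F\in\mathbb N$ there are fixed positive multiples $q_j$ of $F$ and a fixed $\zeta\in(0,1]$ such that $E(K,\mathbf q)$ has density at least $\delta$ in $[\zeta Y_i]$.

The entries of a thick tuple are necessarily non-empty.

**Proposition 4.2.** *Suppose that $(D_1,\dots,D_i)$ is barren, and that $(S_0,\dots,S_{i-1})$ is a thick tuple of disjoint sets. Then, after replacing the $S_j$ by suitable subsets and putting $S_i=[r]\setminus\bigcup_{j<i}S_j$, the tuple $(S_0,\dots,S_i)$ is thick.*

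*Proof.* Pass to a thick tuple which is minimal under inclusion. Deleting any one colour destroys thickness. Hence there is $K_0$ such that for every $\varepsilon>0$ there is $F_\varepsilon$ with the following property.

> $(*)$ Let $\zeta$ and $\mathbf q$ be fixed, with $F_\varepsilon\mid q_j$ for all $j$. Outside a set of density at most $\varepsilon$ in $[\zeta Y_i]$, every $n\in E(K_0,\mathbf q)$ satisfies $\{c_j(k'q_j\pi_jn):k'\in[K_0]\}=S_j$ for all $j<i$.

Fix $K\ge K_0$. By Gallai's theorem there is $V$ such that every $r^K$-colouring of $[V]^i$ contains a monochromatic set $\mathbf v+\lambda\{-bK,\dots,bK\}^i$ with $\lambda\in[V]$. Put $K'=4aK^3V$, and let $\delta$ be the density which thickness provides for $K'$. By the polynomial Szemerédi theorem [BL], there is $H$ such that every subset of $[H]^i$ of relative size at least $\delta/2$ contains a set $\mathbf u+h^2[V]^i$ with $h\in[H]$.

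Let $F$ be given. Put $P=FF_\varepsilon H!$, where $\varepsilon$ will be chosen in terms of $K$ and $\delta$ only. Choose multiples $q_j$ of $P^2$ and $\zeta$ such that $E=E(K',\mathbf q)$ has density at least $\delta$ in $[\zeta Y_i]$. Set $g_j=q_j\pi_j/P^2$, an integer of size $N^{o(1)}$.

By averaging, for a set of $n$ of density at least $\delta/2$, a proportion at least $\delta/2$ of the vectors $\mathbf u\in[H]^i$ satisfy $n+\mathbf u\cdot\mathbf g\in E$. For each such $n$, find $\mathbf u$ and $h$ with
$$
n_{\mathbf v}:=n+(\mathbf u+h^2\mathbf v)\cdot\mathbf g\in E\qquad(\mathbf v\in[V]^i).
$$
Put $p=P/h$, and apply Gallai's theorem to the colouring $\mathbf v\mapsto(c(kpn_{\mathbf v}))_{k\le K}$. These colours are defined: if $n'\in E$ then $K'q_0\pi_0n'\le N$, and so $kpn'\le Y_i$.

Pigeonholing in $\mathbf u,h,\mathbf v,\lambda$, we obtain fixed $h,\lambda$ and a set $E'\subset E$ of density at least $\delta'=\delta'(K,\delta)>0$ such that
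$$
c\big(kp(n\pm bk'\lambda h^2g_j)\big)=c(kpn)\qquad(n\in E',\ k,k'\in[K],\ j<i).\tag{4.2}
$$
Take $\varepsilon=\delta'/(2K)$.

For each $k\in[K]$ we have $E\subset E(K_0,4ak^2\lambda\mathbf q)$. Apply $(*)$ to these $K$ vectors and remove the exceptional sets from $E'$. What remains has density at least $\delta'/2$.

Suppose that a remaining $n$ has $c(kpn)\in S_j$ for some $k\le K$ and $j<i$. Then there is $k'\le K_0$ with
$$
c_j(4ak^2k'\lambda q_j\pi_jn)=c(kpn).
$$
Together with (4.2) and $ph=P$, this says that (4.1) holds for
$$
m=kpn,\qquad q=kk'p\lambda h^2q_j/P^2.
$$
By barrenness, such $n$ have density zero.

All other remaining $n$ have $c(kpn)\in S_i$ for every $k\le K$. Take $q_i=p$, which is a multiple of $F$. Since $\delta'$ is independent of $F$, the extended tuple is thick. ∎

## 5. The lower bound for two squares

When $s=2$ the equation is $a(x_1^2-x_2^2)=\sum_lb_ly_l$. Changing signs and interchanging $x_1,x_2$ if necessary, we may assume that $a>0$ and $b:=\sum_lb_l\ge0$.

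### 5.1 When the linear coefficients have non-zero sum

Suppose that $b>0$ and that $c$ has $\mathcal N=o(N^t\log_rN)$ monochromatic solutions. Let $\rho_\sigma(y)$ count the tuples $(y_1,\dots,y_t)$ of colour $\sigma$ with $\sum b_ly_l=by$. For $y\in[N]$ let $c_0(y)$ be a colour maximising $\rho_\sigma(y)$. Taking $x_1,x_2=m\pm bd$ gives
$$
\mathcal N\ge\sum_\sigma\ \sum_{\substack{m,d\ge1\\c(m+bd)=c(m-bd)=\sigma}}\rho_\sigma(4amd).\tag{5.1}
$$

If $Z\to\infty$, $kZ\le N$ and $\eta\to0$, then
$$
\rho_{c_0(kn)}(kn)\ge\rho_{c(kn)}(kn)\ge\eta Z^{t-1}\quad\text{for all but }o(Z)\text{ integers }n\le Z.\tag{5.2}
$$
Otherwise a dense set of exceptional $n$ would share the colour $c(kn)$. It would contain at most $\eta Z^t$ solutions to $\sum b_ln_l=bn$, contradicting (F1).

For $i=1,\dots,r$ we shall choose $D_i\le(\log_{r-i}N)^{o(1)}$ so that $(D_1,\dots,D_i)$ is barren and admits a thick tuple of disjoint sets $(S_0,\dots,S_{i-1})$. Proposition 4.2 extends this tuple by one set. At $i=r$ we obtain $r+1$ disjoint non-empty subsets of $[r]$, which is the required contradiction.

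Each $D_i$ is chosen at random. If countably many random variables $X_k\ge0$ each have mean $o(1)$, then some outcome makes all of them $o(1)$, as one sees by minimising $\sum2^{-k}\min(X_k,1)$. So we may verify each of our countably many requirements on average.

**The first scale.** The tuple consisting of $S_0=[r]$ is thick for any $D_1$. Let $\varepsilon\to0$ and $w\to\infty$ so slowly that $W=w!$ and $\Delta=(\log_{r-1}N)^\varepsilon$ satisfy
$$
W=o(\log\Delta),\qquad W\mathcal N=o(N^t\log\Delta).
$$
Choose $D\le\Delta$ with $D\equiv1\pmod W$, with probability proportional to $1/D$. The total weight is $\sim W^{-1}\log\Delta$, and $\mathbb P(k\mid D)\ll1/w$ for every $k>1$.

Fix $q$ and put $Z=N/(4aq)$. Let $\chi(m,D)$ be the indicator of (4.1) with $j=0$ and $\pi_0=D$. It vanishes unless $m\le Z/D$. Put
$$
\phi(n)=N^{1-t}\sum_\sigma\rho_\sigma(4aqn)\in[0,1].
$$
By (5.1),
$$
\mathbb E_D\,\mathbb E_{m\le Z/D}\,\chi(m,D)\phi(Dm)\ll\frac{W\mathcal N}{N^t\log\Delta}=o(1).\tag{5.3}
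$$
We need the same estimate without $\phi$. If $t=1$ then $\phi=1$ on $[Z]$, so suppose that $t\ge2$.

Uniformly in $\alpha$ we have
$$
\mathbb E_D\,\mathbb E_{m\le Z/D}\,e(\alpha Dm)=\mathbb E_{n\le Z}\,e(\alpha n)+o(1).\tag{5.4}
$$
This is clear if $\|\alpha\|\le N^{-1/2}$, since $\Delta=N^{o(1)}$. Otherwise the right-hand side is $o(1)$, and so is the average over $m$ unless $\|D\alpha\|\le N^{-1/2}$. In that event $\alpha$ is within $N^{-1/2}$ of a reduced fraction whose denominator $k>1$ divides $D$. There is at most one such fraction with $k\le\Delta$, so the event has probability $O(1/w)$.

By orthogonality and Parseval, $\phi(n)=\int e(\alpha n)\,d\mu(\alpha)$ for a complex measure of total variation at most $1$. For fixed $J$, the function $(1-\phi)^J$ has such a representation with total variation at most $2^J$, so (5.4) applies to it. Since $1\le J\phi+(1-\phi)^J$, (5.3) gives
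$$
\lim\mathbb E_D\,\mathbb E_{m\le Z/D}\,\chi(m,D)\le\lim\mathbb E_{n\le Z}(1-\phi(n))^J.
$$
By (5.2), the right-hand side tends to zero as $J\to\infty$. We can therefore choose a barren $D_1$.

**The later scales.** Let $2\le i\le r$, and suppose that $(S_0,\dots,S_{i-1})$ is thick for $(D_1,\dots,D_{i-1})$. Put $L=\log_{r-i+1}N$ and $Y=Y_{i-1}$. Then
$$
D_1\cdots D_{i-1}=L^{o(1)},\qquad Y=NL^{-o(1)},\qquad\log_rN\le\log L.
$$
Take $D_i=D(L)$ as in §3, so that $D_i\le\exp(L^{1/2})=(\log_{r-i}N)^{o(1)}$. Appending $D_i$ replaces each set $E=E(K,\mathbf q)$ by $\{n:D_in\in E\}$. Thickness is witnessed by countably many such sets, and Lemma 3.1 shows that their densities are preserved.

It remains to check barrenness on average. Fix $q$ and $j<i$, and write $\pi'=D_{j+1}\cdots D_{i-1}$. Suppose that (4.1) holds with probability $\gg1$, for random $D_i$ and $m\le Y/D_i$. We may fix the common colour $\sigma$. Apply Lemma 3.3 with $A=c^{-1}(\sigma)$, $g=bq\pi'$ and $\ell$ large. With probability $\gg1$, the product $mD_i$ lies in
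$$
E=\{n\le Y:c_j(4aq\pi'n)=\sigma,\ \tau_A(n)>L^\kappa\}.
$$
So $|E|\gg Y$ by Lemma 3.1. Use (5.2) with $k=4aq\pi'$, $Z=\min(Y,N/k)\asymp Y$ and $\eta=1/\log L$. Then (5.1) gives
$$
\mathcal N\gg Y^tL^\kappa/\log L=N^tL^{\kappa-o(1)}.
$$
This contradicts $\mathcal N=o(N^t\log L)$. The construction is complete, which proves the case $b>0$ and with it Theorem 1.1.

### 5.2 When the linear coefficients sum to zero

Here a density argument suffices. For $B\subset[Y]$ let $\rho_B(n)$ count the $y\in B^t$ with $\sum b_ly_l=n$. The following form of Bogolyubov's argument holds for any non-zero $b_l$.

**Lemma 5.1.** *Suppose that $t\ge3$ and $\rho_B(0)\ge\delta Y^{t-1}$. There are $\eta\gg_\delta1$ and $O_\delta(1)$ frequencies $\alpha_k$ such that $\rho_B(n)\ge\frac12\delta Y^{t-1}$ whenever $|n|\le\eta Y$ and all $\|\alpha_kn\|\le\eta$.*

*Proof.* We have
$$
|\rho_B(n)-\rho_B(0)|\le\int_0^1\prod_l|\hat1_B(b_l\alpha)|\,|e(\alpha n)-1|\,d\alpha.
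$$
By Parseval, the region where $|\hat1_B(b_1\alpha)|\le\delta Y/8$ contributes at most $\delta Y^{t-1}/4$. By the large sieve, its complement lies within $1/Y$ of $O_\delta(1)$ points $\alpha_k$. The complement therefore contributes $O(\eta Y^{t-1})$. ∎

Assume that $b=0$. Let $A\subset[X]$ and $B\subset[Y]$ satisfy $|A|\gg X$, $|B|\gg Y$ and $Y\le X^2$. We claim that there are $\gg Y^t$ solutions with $x_i\in A$ and $y_l\in B$.

If $t=2$, apply Cauchy–Schwarz to the $\gg XY$ values $ax^2-b_1y$, which lie in an interval of length $O(X^2)$. If $t\ge3$, then (F1) allows us to use Lemma 5.1. Partition $A$ into $O(X^2/Y)$ classes, on each of which $ax^2$ varies by at most $\eta Y$ and each $\alpha_kax^2$ varies by at most $\eta$ modulo $1$. There are $\gg Y$ pairs $(x_1,x_2)$ lying in a common class, and each gives $\gg Y^{t-1}$ solutions. This proves the claim.

For each integer $u\ge0$ with $2^u\le N^{1/2}$, let $\sigma(u)$ be a most frequent colour in $(2^{-u-1}N,2^{-u}N]$. The claim gives $\gg TN^t$ monochromatic solutions, where
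$$
T=\sum_{u\le u',\ \sigma(u)=\sigma(u')}2^{-tu}\ge1.
$$
Let $0=u_1<\dots<u_{r'}$ be the first occurrences of the values of $\sigma$, so that $r'\le r$. Let $u_{r'+1}\asymp\log N$ be the number of scales. The $k$th value occurs at most $T2^{tu_k}$ times, so $u_{k+1}\le rT2^{tu_k}$. Starting from $u_2\le rT$, we find that $\log N$ is at most an $(r-1)$-fold exponential of $O(T)$. Hence $T\gg\log_rN$, as required.

## 6. An inverse theorem for binary quadratic forms

In §§6–8, a *progression* is a set $\{n\in(\alpha N,\beta N]:n\equiv\xi\bmod q\}$ with $\alpha<\beta$, $\xi$ and $q$ fixed. A *box* is a product of progressions. A real number $\theta$, varying with $N$, is *$k$-major* if $\|q\theta\|\ll N^{-k}$ for some fixed $q\ge1$. The $k$-major numbers form a vector space over $\mathbb Q$.

We give the ultraproduct of the intervals $[N]$ its Loeb probability measure. Up to null sets, bounded measurable functions on this space are the limits of bounded functions on $[N]$. Let $\mathcal Q$ be the $\sigma$-algebra generated by the functions
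$$
1_P(x)e(\theta x^2)\qquad(P\text{ a progression}).\tag{6.1}
$$
Their span is dense in $L^2(\mathcal Q)$.

**Theorem 6.1.** *Fix non-zero integers $a,a'$, and let $f,f':[N]\to\mathbb C$ and $H:\mathbb Z\to\mathbb C$ be bounded. Then*
$$
\sum_{x,x'}f(x)f'(x')H(ax^2+a'x'^2)=o(N^2)
$$
*in each of the following cases.*

1. *$\mathbb E(f\mid\mathcal Q)=0$.*
2. *$f,f'$ have the form (6.1), with frequencies such that $\theta/a-\theta'/a'$ is not $2$-major.*

Write $q(\xi)=ax^2+a'x'^2$ for $\xi=(x,x')$. This form is preserved by the *rotations*
$$
\gamma=\begin{pmatrix}\alpha&-a'\beta\\a\beta&\alpha\end{pmatrix}\qquad(\alpha,\beta\in\mathbb Q\text{ fixed},\ \alpha^2+aa'\beta^2=1).
$$
They form a group. The difference of two distinct rotations is invertible, since $\det(\gamma-1)=2-2\alpha$.

Given a $1$-bounded function $F$ on $[N]^2$, call $\gamma$ *$\delta$-bad* if some box $B$ with $B,\gamma B\subset[N]^2$ has
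$$
\lim\big|\mathbb E_{\xi\in B}F(\xi)\overline{F(\gamma\xi)}\big|>\delta.
$$

**Lemma 6.2 (Orthogonality criterion).** *Suppose that for each fixed $\delta>0$ only finitely many rotations are $\delta$-bad. Then $\sum_\xi F(\xi)H(q(\xi))=o(N^2)$ for all bounded $H$.*

*Proof.* Let $K=\mathbb Q[T]/(T^2+aa')$, which is a quadratic field or $\mathbb Q\times\mathbb Q$. Identify $\xi$ with $ax+x'T$, which has norm $aq(\xi)$. Rotations become multiplications by elements of norm one.

Fix a large $z$. Implied constants in this proof are independent of $z$. Let $k=k(\xi)$ be the $z$-smooth part of $aq(\xi)$. Let $\Omega$ consist of those $\xi\in[N]^2$ with $|q(\xi)|\ge N^2/z$ and $k\le z^{\log\log z}$. If $K=\mathbb Q\times\mathbb Q$, require also that $k$ has $\omega(k)\ge\frac32\log\log z$ distinct prime factors.

In the limiting distribution, $\log k$ has mean $O(\log z)$. In the split case $\omega(k)$ has mean and variance $2\log\log z+O(1)$. Thus $\lim|\Omega|/N^2\to1$ as $z\to\infty$.

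Call two points of $\Omega$ equivalent if they have the same norm and generate the same ideal away from the primes $p\le z$. We claim that there are at most $\varepsilon_zN^2$ classes, where $\varepsilon_z\to0$ as $z\to\infty$.

If $K$ is a field, a class is determined by a sign, a $z$-smooth ideal norm $k$, and an ideal of norm $O(N^2/k)$ coprime to all $p\le z$. By the ideal counting theorem, the number of classes is
$$
\ll N^2\prod_{\mathfrak p\mid p\le z}\Big(1-\frac1{\mathrm N\mathfrak p}\Big)\sum_k\frac1k\le N^2\prod_{p\le z,\ p\text{ split}}\Big(1-\frac1p\Big).
$$

If $K=\mathbb Q\times\mathbb Q$, a class is determined by a sign, $k$, and two positive integers $n_1,n_2\ll N$ with no prime factor at most $z$ and with $n_1n_2\ll N^2/k$. For each $k$ there are $O(N^2\log(2k)/(k\log^2z))$ such pairs. Since $\sum2^{\omega(k)}/k\ll\log^2z$, the number of classes is
$$
\ll N^2(\log z)^{1-\frac32\log2}\log\log z.
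$$
As $\frac32\log2>1$, the claim follows in both cases.

The ratio of two equivalent points has norm one and is a unit at all primes $p>z$. It has denominator at most $z^{\log\log z}$ and conjugates of size $O(z)$. The elements with these properties form a fixed finite set $\Sigma$. The class of $\xi$ is exactly $\Sigma\xi\cap\Omega$; call its size $n(\xi)$. By Cauchy–Schwarz,
$$
\Big|\sum_{\xi\in\Omega}F(\xi)H(q(\xi))\Big|^2\ll N^2\sum_{\gamma\in\Sigma}\ \sum_{\xi,\gamma\xi\in\Omega}\frac{F(\xi)\overline{F(\gamma\xi)}}{n(\xi)}.
$$

The weights $1_{\xi,\gamma\xi\in\Omega}/n(\xi)$ are determined by fixed congruences and fixed Jordan measurable conditions on $\xi/N$. Outside a set of arbitrarily small density they are therefore constant on boxes. Their total is $|\Omega|$, and their total for a single $\gamma$ is at most $\varepsilon_zN^2$.

If $b_\delta$ rotations are $\delta$-bad, the right-hand side is thus at most $(\delta+b_\delta\varepsilon_z+o(1))N^4$. Let $z\to\infty$ and then $\delta\to0$. ∎

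A *nilsequence* will mean a function $\Phi(g(x)\Gamma)$. Here $G/\Gamma$ is a fixed filtered nilmanifold of degree at most two, $\Phi$ is a fixed Lipschitz function, and $g$ is a polynomial sequence which may vary with $N$. Let $\mathcal Z\supset\mathcal Q$ be the $\sigma$-algebra generated by nilsequences. We need three theorems of Green and Tao.

* **Inverse theorem** [GT1]. If $f$ is bounded and $\mathbb E(f\mid\mathcal Z)=0$, then $\|f\|_{U^3[N]}=o(1)$.
* **Factorisation** ([GT3, Theorem 1.19]; for the limit form see [GTZ, Appendix D]). A nilsequence is approximable in $L^2$ by finite sums of functions $1_P(x)\Phi(g(x)\Gamma)$, in each of which $g$ equidistributes in its nilmanifold along every progression in $[N]$.
* **Equidistribution** ([GT3, Theorem 8.6], the case of equal sides in the erratum). Given $G/\Gamma$, a mean-zero $\Phi$ and $\delta>0$, there is a finite set of non-trivial horizontal characters with the following property. If $|\mathbb E_B\Phi(g(\xi)\Gamma)|\ge\delta$ for a polynomial sequence $g$ on a box $B$ of dimension at most two, then for one of these characters $\eta$ the top-degree coefficients of $\eta\circ g$ are major: its quadratic coefficients are $2$-major, and if it is affine its linear coefficients are $1$-major.

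The finite set in the last statement is independent of $B$, since one may pass to a sub-box and reparametrise it as a cube.

Call $1_P(x)e(\theta x^2)\Phi(g(x)\Gamma)$ *minor* if $\Phi$ has mean zero and, for each non-trivial horizontal character $\eta$, the polynomial $\eta\circ g$ is affine with a slope that is not $1$-major.

**Lemma 6.3.** *The minor functions and the functions (6.1) have closed span containing $L^2(\mathcal Z)$.*

*Proof.* Apply factorisation and expand $\Phi$ in characters of the vertical torus. For each term, take the quotient by the identity component of the kernel of its character. Then either $G_2$ is trivial, or it is one-dimensional and the character is non-trivial.

If $G$ is non-abelian, then $[G,G]=G_2$ and $\Phi$ has mean zero. Each $\eta\circ g$ is affine, and its slope is not $1$-major by equidistribution. So the term is minor.

If $G$ is abelian, Fourier expansion reduces us to $1_P(x)e(\theta x^2+\beta x)$. This is minor unless $\beta$ is $1$-major, in which case it lies in $L^2(\mathcal Q)$. ∎

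*Proof of Theorem 6.1.* Take $F=f\otimes f'$. In case 2, the phase of $F\,\overline{F\circ\gamma}$ is
$$
(\theta-a\theta'/a')\big(x^2-(\alpha x-a'\beta x')^2\big).
$$
By Weyl's inequality no rotation with $\beta\ne0$ is bad, so Lemma 6.2 applies.

For case 1 we first make an observation. If all $\eta\circ g$ are affine, then the equidistribution theorem remains true when the average is twisted by $e(q')$, for any real homogeneous quadratic form $q'$. If all coefficients of $q'$ are $2$-major, pass to a sub-box where the twist is almost constant. Otherwise apply the theorem on $(\mathbb R/\mathbb Z)\times G/\Gamma$; the resulting character must be trivial on the circle.

In particular, minor functions are orthogonal to $L^2(\mathcal Q)$. By Lemma 6.3, $\mathbb E(f\mid\mathcal Z)$ lies in their closed span.

For all but at most four rotations, the four coordinates of $(\xi,\gamma\xi)$ are pairwise independent linear forms. The generalised von Neumann inequality [GT2] shows that these rotations are not bad if $f$ or $f'$ has $U^3$ norm $o(1)$. By Lemma 6.2 we may therefore replace $f$ and $f'$ by their projections to $\mathcal Z$. By linearity and $L^2$ continuity, we may then assume that $f$ is minor and that $f'$ is minor or of the form (6.1). In the latter case regard its nilmanifold as a point.

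Suppose that infinitely many rotations are $\delta$-bad. For each of them, pass to a sub-box on which the indicators of progressions are constant and the average has size at least $\delta/2$. There $F\,\overline{F\circ\gamma}$ is a homogeneous quadratic phase times the fixed mean-zero function $\Phi\otimes\Phi'\otimes\overline\Phi\otimes\overline{\Phi'}$, evaluated along a polynomial sequence.

Our observation gives a non-trivial horizontal character of the product nilmanifold, drawn from a finite set independent of $\gamma$. Write its composition with the sequence as $\mathbf s\cdot\xi+\mathbf s'\cdot\gamma\xi+\text{constant}$, where the four entries of $\mathbf s,\mathbf s'$ are the slopes of its four components. Then $\mathbf s+\gamma^{T}\mathbf s'$ has $1$-major entries.

Two distinct rotations give the same character. Their difference is invertible, so all entries of $\mathbf s'$, and then of $\mathbf s$, are $1$-major. By the definition of a minor function, all four components of the character are trivial. This is a contradiction, and Lemma 6.2 completes the proof. ∎

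## 7. Controlling the counting operator

We now consider $Q(x)=by$, where $Q(x)=a_1x_1^2+a_2x_2^2+a_3x_3^2$ and the $a_i$ satisfy Rado's criterion. In particular $Q$ has a non-trivial rational zero.

Let $\mu$ be the Loeb measure obtained from $N^{-2}$ times counting measure on
$$
\{x\in[N]^3:|Q(x)|\le|b|N\},
$$
restricted to the points with all $\lim x_i/N>0$. By monotone convergence, it suffices to prove the identities below on $[\eta N,N]^3$ for each fixed $\eta>0$. There any two coordinates determine the third up to $O(1)$ choices.

Put $\mathbb A=(0,1]\times\hat{\mathbb Z}$ with its product probability measure. For an integer $x$ let $p(x)=(\tau,\hat x)$, where $\tau=\lim x/N$ and $\hat x$ is the profinite limit of $x$. On the positive part of the real cone $Q(\tau)=0$, put $d\nu=d\tau_1d\tau_2/(2|a_3|\tau_3)$.

For a bounded function $g$ supported on $[-|b|N,|b|N]$, push the measure $N^{-1}\sum_zg(z)\delta_z$ forward to $\hat{\mathbb Z}$. Let $g^*\in L^\infty(\hat{\mathbb Z})$ be the density of its limit.

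**Lemma 7.1.** *For bounded $g\ge0$ and Borel $\mathcal S\subset\mathbb A^3$,*
$$
\int1_{\mathcal S}\big(p(x_1),p(x_2),p(x_3)\big)\,g(Q(x))\,d\mu=\int_{\mathcal S}g^*(Q(\hat x))\,d\nu(\tau)\,d\hat x.
$$

*Proof.* It suffices to treat the case where $\mathcal S$ corresponds to a box $B\subset[\eta N,N]^3$. We then allow $g$ to be complex.

*Step 1: $g$ is the indicator of a progression.* After subdividing $B$, the congruence condition on $Q(x)$ either always holds or never holds. Put $\psi=(-(a_1x_1^2+a_2x_2^2)/a_3)^{1/2}$. The condition $\alpha N<Q(x)\le\beta N$ confines $x_3$ to an interval with endpoints
$$
\psi+\frac{\alpha N}{2a_3\psi}+O(1/N)\qquad\text{and}\qquad\psi+\frac{\beta N}{2a_3\psi}+O(1/N).
$$
We have $|\partial^2\psi/\partial x_1^2|\asymp1/N$. By van der Corput's second derivative test, $\psi$ equidistributes modulo any fixed integer as $x_1$ runs through a progression. Summing over small boxes in $(x_1,x_2)$ gives the formula.

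*Step 2: $g$ has sum $o(N)$ on every progression.* Then $g^*=0$, and we must show that $\sum_{x\in B}g(Q(x))=o(N^2)$.

Since $Q$ is isotropic, it is a rational multiple of $X_0X_2-X_1^2$ for some independent integer linear forms $X_i$ in $x$. By Step 1 we may discard the region $|X_0|\le\varepsilon N$, at a cost which tends to zero with $\varepsilon$. Put $M=N^{1/2}$. Cut the range of $\vartheta=X_1/X_0$ into $O(M)$ intervals $J$ of length $1/M$. Each accounts for $O(M^3)$ points with $Q(x)\ll N$.

Apply Dirichlet's theorem to an endpoint of $J$. This gives coprime $m,n$ with $1\le n\le M^{1/2}$ and $|m-\vartheta n|\le2M^{-1/2}$ throughout $J$. The number of intervals with $n\le\varepsilon'M^{1/2}$ is
$$
\ll\sum_{n\le\varepsilon'M^{1/2}}n\,(1+M^{1/2}/n)\ll\varepsilon'M,
$$
so these may be discarded as well.

For each remaining interval choose $m',n'$ with $mn'-m'n=1$ and $|n'|\le n$. Then $|m'-\vartheta n'|\ll M^{-1/2}$. Consider the binary form
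$$
X_0u^2-2X_1uu'+X_2u'^2=X_0(u-\vartheta u')^2+\frac{X_0X_2-X_1^2}{X_0}\,u'^2.
$$
Its coefficients $X_0',X_1',X_2'$ in the basis $(m,n),(m',n')$ are $O(M)$. They arise from the $X_i$ by a unimodular substitution preserving $X_0X_2-X_1^2$.

Put $y=(X_0'+X_2',\,X_0'-X_2',\,2X_1')$. Then $Q=\kappa(y_1^2-y_2^2-y_3^2)$ for a fixed rational $\kappa$. The points $y$ belonging to $J$ fill two convex subsets of a cube of side $O(M)$, subject to congruences whose modulus is independent of $J$. Approximate these convex sets by unions of small cubes. Writing $g'(n)=g(\kappa n)$, interpreted as zero if $\kappa n\notin\mathbb Z$, it is enough to prove that
$$
\int_0^1|\widehat{g'}(\alpha)S_1(\alpha)S_2(\alpha)S_3(\alpha)|\,d\alpha=o(M^3).
$$
Here each $S_i$ is a sum of $e(\alpha y^2)$ over an arithmetic progression of fixed difference with $|y|\ll M$.

We have $\|S_i\|_p^p\ll M^{p-2}$ for $p>4$ [B]. So the region $|S_1|\le\delta M$ contributes at most
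$$
\|\widehat{g'}\|_2\,\big(\delta M\|S_1\|_5^5\big)^{1/6}\|S_2\|_6\|S_3\|_6\ll\delta^{1/6}M^3.
$$
By Weyl's inequality, the remaining $\alpha$ lie within $O_\delta(1/N)$ of a fraction with denominator $O_\delta(1)$. There $\widehat{g'}=o(N)$, so they contribute $o(M^3)$. Letting $\delta$, then $\varepsilon'$, then $\varepsilon$ tend to zero finishes Step 2.

*Step 3: general $g$.* Write $g$ as a linear combination of indicators of progressions, plus a function as in Step 2, plus a bounded function of arbitrarily small mean modulus. By Step 2 and a diagonal argument, the last function makes an arbitrarily small contribution on the left. The same holds on the right, because $Q(\hat x)$ has an $L^2$ density: its Fourier coefficients at fractions of denominator $q$ are $O(q^{-3/2})$. ∎

We next give coordinates to the relevant part of $\mathcal Q$. Countably many frequencies $\theta$ suffice to approximate $\mathbb E(1_C\mid\mathcal Q)$ for every colour class $C$. In their $\mathbb Q$-span, choose a complement $V$ to the $2$-major subspace. Let $\mathbb G$ be the compact dual of the discrete group $V$. Multiplication by a non-zero integer is an automorphism of $\mathbb G$.

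An integer $n$, varying with $N$, defines $\chi(n)\in\mathbb G$ by $\theta\mapsto\lim e(\theta n)$. By Weyl's inequality, $(p(x),\chi(x^2))$ is uniformly distributed on $\mathbb A\times\mathbb G$. Phases with $2$-major frequency are functions of $p(x)$. Hence
$$
\mathbb E(1_C\mid\mathcal Q)(x)=\phi_C\big(p(x),\chi(x^2)\big)
$$
for some measurable $\phi_C:\mathbb A\times\mathbb G\to[0,1]$. Using Haar probability measure on each fibre, define
$$
\Psi_C(p_1,p_2,p_3;u)=\int_{a_1u_1+a_2u_2+a_3u_3=u}\ \prod_i\phi_C(p_i,u_i).
$$

**Lemma 7.2 (Counting lemma).** *For bounded $g\ge0$,*
$$
\int1_{C^3}(x)\,g(Q(x))\,d\mu=\int\Psi_C\big(p(x_1),p(x_2),p(x_3);\chi(Q(x))\big)\,g(Q(x))\,d\mu.
$$

*Proof.* For bounded $f_3$ supported on $[\eta N,N]$, the function
$$
H(n)=\sum_{x_3}f_3(x_3)g(n+a_3x_3^2)
$$
is bounded. The same holds for the other coordinates. So case 1 of Theorem 6.1 lets us replace each $1_C$ by $\mathbb E(1_C\mid\mathcal Q)$.

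Both sides are now trilinear in the three copies of $\phi_C$. They are $L^1$-continuous in each copy when the other two are bounded. It suffices to check the identity for functions $1_{P_i}(x_i)e(\theta_ix_i^2)$ with $\theta_i\in V$. If the $\theta_i/a_i$ are all equal, then the two integrands agree. Otherwise the convolution vanishes, and so does the left-hand side by case 2 of Theorem 6.1. ∎

## 8. The lower bound for three squares

We must find a colour class $C$ with $\mu\{x\in C^3:Q(x)\in bC\}>0$. Relabel so that $\sum_{i\in I}a_i=0$, where either $I=\{1,2\}$, or $I=\{1,2,3\}$ and $a_1a_3>0$.

**Positivity on $\mathbb G$.** Let $C$ have positive density. Choose a non-zero $\phi$ in the essential range of $p\mapsto\phi_C(p,\cdot)\in L^1(\mathbb G)$. The convolution
$$
u\mapsto\int_{\sum_{i\in I}a_iu_i=u}\ \prod_{i\in I}\phi(u_i)\tag{8.1}
$$
is continuous and positive at $0$. Indeed, if $|I|=2$ its value there is $\|\phi\|_2^2$. If $|I|=3$ its value is
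$$
\iint\phi(u)\phi(u+a_3u')\phi(u-a_2u')\,du\,du',
$$
which is positive by Szemerédi's theorem and averaging over long progressions.

Consequently there are a set $\mathcal G_C\subset\mathbb A$ of positive measure and a neighbourhood
$$
U=\{u\in\mathbb G:|u(\theta)-1|\le\eta_0\text{ for all }\theta\in\Theta\},\qquad\Theta\subset V\text{ finite},
$$
with the following property. If $p_i\in\mathcal G_C$ for $i\in I$, and the copies of $\phi$ in (8.1) are replaced by the $\phi_C(p_i,\cdot)$, then the convolution is positive on $U-U$. We take the same $U$ for all classes of positive density.

Put $\mathcal Y_C=\mathbb A$ if $|I|=3$, and
$$
\mathcal Y_C=\Big\{p:\int_{a_3u\in U}\phi_C(p,u)\,du>0\Big\}
$$
if $|I|=2$. In both cases,
$$
\Psi_C(p_1,p_2,p_3;u)>0\quad\text{if }p_i\in\mathcal G_C\ (i\in I),\ p_3\in\mathcal Y_C,\ u\in U.\tag{8.2}
$$

**Choosing the colour.** For fixed $\lambda\in(0,1)$ and $W\in\mathbb N$, let
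$$
B=\{n\le\lambda N:W\mid n,\ |e(\theta bn)-1|\le\eta_0,\ |e(\theta a_3n^2)-1|\le\eta_0\text{ for all }\theta\in\Theta\}.
$$
By (F2), some class satisfies
$$
|C\cap B|\ge\kappa\lambda N/W,\tag{8.3}
$$
where $\kappa>0$ is independent of $\lambda$ and $W$.

Let $\varepsilon$ be a sufficiently small multiple of $\kappa^2$. For every class of positive density, choose an interval $J_C\subset(0,1)$ with $\sup J_C\le2\inf J_C$, and a residue class in $\hat{\mathbb Z}$, such that $\mathcal G_C$ has relative measure at least $1-\varepsilon$ in their product. Now take $\lambda$ small and $w$ large in terms of all these choices, put $W=(w!)^4$, and choose $C$ satisfying (8.3).

Let $g$ be the indicator of $b(C\cap B)$, so that $\chi(z)\in U$ on its support. By (8.3), the set $\mathcal H=\{g^*>0\}$ has relative measure at least $\kappa$ in $bW\hat{\mathbb Z}$. Likewise $\mathcal Y_C$ has relative measure at least $\kappa$ in $(0,\lambda]\times W\hat{\mathbb Z}$.

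Put $a_0=\gcd(a_1,a_2)$, which divides $a_i$ for all $i\in I$. Consider the cells
$$
\zeta(\xi+W'\hat{\mathbb Z}),\qquad\zeta\mid w!,\quad W'=\frac{|b|W}{2a_0\zeta^2},\quad\xi\in(\mathbb Z/W'\mathbb Z)^\times.
$$
They are disjoint, and their total measure tends to $1$ as $w\to\infty$. Each lies in a single residue class modulo $w!$. So we can choose one cell for which $\mathcal G_C$ has relative measure at least $1-2\varepsilon$ in $J_C\times\zeta(\xi+W'\hat{\mathbb Z})$.

**A random local solution.** Let $u_1,u_2,u_3$ be independent and uniform in $\hat{\mathbb Z}$. Put $\hat x_i=\zeta(\xi+W'u_i)$ for $i\in I$, and $\hat x_3=Wu_3$ if $3\notin I$.

Independently, choose $\tau_1$ uniformly in the middle half of $J_C$. Choose $\tau_3$ uniformly in $J_C$ if $3\in I$, and uniformly in $(0,\lambda]$ otherwise. Define $\tau_2>0$ by $Q(\tau)=0$. Then $\tau_2\in J_C$, by convexity in the first case and by the smallness of $\lambda$ in the second. Its density is $O(1/|J_C|)$, and the law of $\tau$ is absolutely continuous with respect to $\nu$. Writing $p_i=(\tau_i,\hat x_i)$, we have
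$$
\mathbb P(p_i\notin\mathcal G_C)\ll\varepsilon\qquad(i\in I),\tag{8.4}
$$
with a constant depending only on the $a_i$.

We have $Q(\hat x)=|b|W\sum_ih_i(u_i)$, where
$$
h_i(u)=\frac{a_i}{a_0}\Big(\xi u+\frac{W'}2u^2\Big)\quad(i\in I),\qquad h_3(u)=\frac{a_3W}{|b|}u^2\quad(3\notin I).
$$
For each $p\le w$, one of $h_1,h_2$ permutes the residues modulo every power of $p$, by Hensel's lemma. For $p>w$, the leading coefficients of all three polynomials are units. Hence, for a reduced fraction $k/q$, the mean of $e(k(h_1+h_2)/q)$ vanishes if $q$ has a prime factor at most $w$, and has modulus $1/q$ otherwise. In the latter case,
$$
\sum_{k\bmod q}\big|\mathbb E\,1_{\mathcal Y_C}(p_3)\,e(kh_3(u_3)/q)\big|^2\le q\,\mathbb P\big(h_3(u)\equiv h_3(u')\bmod q\big)\le d(q),
$$
where $u,u'$ are independent and $d$ is the divisor function.

Expand the indicator of $\mathcal H/(|b|W)$ in a Fourier series. Cauchy–Schwarz and Parseval give
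$$
\mathbb P\big(p_3\in\mathcal Y_C,\ Q(\hat x)\in\mathcal H\big)\ge\kappa^2-\Big(\sum_{q>w}\frac{d(q)}{q^2}\Big)^{1/2}\ge\frac{\kappa^2}2.
$$
By (8.4), with positive probability we have in addition $p_i\in\mathcal G_C$ for all $i\in I$.

Lemma 7.1 now provides a set of $x$ of positive $\mu$-measure on which $g(Q(x))=1$ and the conditions of (8.2) hold. Lemma 7.2 then gives $\mu\{x\in C^3:Q(x)\in bC\}>0$. Thus no sequence of colourings has $o(N^2)$ monochromatic solutions. Together with §5 and [P, Theorem 1.7], this proves all the lower bounds in Theorem 1.2.

## 9. The linear counting theorem and the upper bounds

Write $Q(x)=\sum_ia_ix_i^2$.

### 9.1 When the linear form satisfies Rado's criterion

For $t=2$ the lower bound in Theorem 1.3 is [P, Theorem 1.3], so assume that $t\ge3$. Put $N_i=N^{1/2^i}$. For $0\le i\le r$ we construct monochromatic sets $A_i\subset[N_i]$ such that
$$
\rho_{A_i}(0)\gg N_i^{t-1},\qquad\rho_{A_j}(Q(x))\gg N_j^{t-1}\quad(j<i,\ x\in A_i^s).
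$$

Given $A_0,\dots,A_{i-1}$, apply Lemma 5.1 to each of them. Let $B$ be the set of $x\le\eta N_i$ with $\|\alpha x^2\|\le\eta$ for all the resulting frequencies $\alpha$. If $\eta\gg1$ is small enough, every subset of $B$ has the second property.

By Rado's theorem there is $K$ such that every $r$-colouring of $[K]$ has a monochromatic solution to $\sum b_ly_l=0$. By (F2), there are $\gg N_i$ integers $n$ with $n\cdot[K]\subset B$. Suppose that $B$ had only $o(N_i^{t-1})$ monochromatic solutions to this linear equation. Green's removal lemma [G] would then destroy all of them by deleting $o(N_i)$ elements. Some set $n\cdot[K]$ would survive, which is impossible. So we may take $A_i$ to be a colour class of $B$.

Two of these sets, say $A_j$ and $A_i$ with $j<i$, have the same colour. Since $|A_i|\gg N_i$, they give
$$
\gg N_i^sN_j^{t-1}\ge N^{(s+2t-2)/2^r}
$$
monochromatic solutions.

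### 9.2 Upper bounds

Suppose that the $a_i$ fail Rado's criterion. Colour $n$ by $\lfloor\varepsilon^{-1}\log n\rfloor\bmod r_0$, with $\varepsilon$ small and then $r_0$ large. In a monochromatic tuple, each $x_i$ is either within a factor $e^\varepsilon$ of the largest, or smaller than it by a factor of at least $e^{\varepsilon(r_0-1)}$. Hence $|Q(x)|\gg\max x_i^2$. For definite $Q$ this holds with $r_0=1$.

Every monochromatic solution therefore has $\max x_i\le\Lambda(\max y_l)^{1/2}$ for some constant $\Lambda$. Let $k=\lfloor r/r_0\rfloor$. The claimed bound is trivial if $k=0$. Otherwise put $N_0'=N$ and $N'_{i+1}=\Lambda\sqrt{N_i'}$, and refine the colouring by the $k$ intervals
$$
(N_1',N_0'],\ \dots,\ (N'_{k-1},N'_{k-2}],\ [N'_{k-1}].
$$
Only the last interval contains monochromatic solutions, and it contains
$$
\ll(N'_{k-1})^{s/2+t-1}\ll N^{(s+2t-2)/2^k}
$$
of them. This completes the proof of Theorem 1.3.

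Finally we prove the upper bounds in Theorem 1.2. Consider the solutions with all variables at most $Y$ and $\max x_i\asymp X$. Given the other $x_i$, the largest has $O(Y/X)$ possible values. So there are $O(X^{s-2}Y^t)$ such solutions.

If $s\ge3$, summing over dyadic $X\le Y=N$ gives $O(N^{s+t-2})$ solutions in total. If $s=2$, the class $(N/K_{i+1},N/K_i]$ of the colouring (1.1) contains
$$
O\big((N/K_i)^t\log K_{i+1}\big)
$$
solutions. This is $O(N^t\log_rN)$ for $i=0$. For $i\ge1$ it is $O(N^t)$, because $\log K_{i+1}=K_i$. ∎
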